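\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{SUPERSYMMETRIC METHOD FOR CONSTRUCTING QUASI-EXACTLY SOLVABLE
MAGNETIC FIELDS IN THE PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supersymmetric construction of quasi-exactly solvable systems with two
known levels is extended from the line to the Pauli Hamiltonian in the
plane. An arbitrary real function of two variables gives, by differentiation
and square roots alone, a smooth magnetic field and an excited state of any
prescribed energy. The ground states follow by one quadrature. No symmetry is
needed, and every excited state of every smooth field arises in this way.
A differential inequality for the generating function guarantees that the
known level is the first excited one. Generating functions of one variable
reproduce the one-dimensional method and free it from conditions at the
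nodes. We also prove that no local formula of this kind gives two excited
states. The examples include an elementary bound state in the continuum.

Keywords: supersymmetry, quasi-exact solvability, Pauli Hamiltonian.

PACS numbers: 03.65.-w; 03.65.Ge; 11.30.Pb.
\end{abstract}

\section{Introduction}

A Hamiltonian is called quasi-exactly solvable (QES) when some of its
eigenstates are available in closed form (see the book \cite{Ush}).
Tkachuk \cite{T1,T2} used supersymmetric (SUSY) quantum mechanics to express
the potentials with known ground and first excited states through one
arbitrary generating function. The method was later extended to three states
\cite{KT,DNV} and to an arbitrary pair of states \cite{DZ,T3}, and it has
recently been reformulated for Markov generators \cite{Mon}. All these
constructions are one-dimensional. In more dimensions the two-state problem
leads to a partial differential equation, for which particular families of
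solutions were found in \cite{TF}.

The natural counterpart of Witten's model in the plane is the Pauli
Hamiltonian of an electron in a perpendicular magnetic field. Its zero energy
states are known for an arbitrary field \cite{AC}. Exact excited states have
been obtained for fields with translational or rotational symmetry, where
the variables separate (see \cite{HR}), and for the fields of Novikov and
Veselov \cite{NV}, which must obey nonlinear partial differential equations.

Exact solutions of the Dirac equation have also been produced by choosing
the spinor first and solving for the potential. This idea was used for zero
modes in \cite{LY} and developed in \cite{OS,CCRB}. The difficulty is to
make the potential real. In \cite{CCRB} this is done by trial and error. In
\cite{OS} it takes a quadrature and a positivity condition, and the
resulting fields in general depend on time and have an electric part.

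Here we solve the two-level problem for a static magnetic field in the plane
in full generality. The solution is a closed formula with an arbitrary
function of \emph{two} variables (section 3.1), and to our knowledge it is
the first such formula. We give a sufficient condition under which the
constructed level is the first excited one, which takes the place of the
node counting available on the line (section 3.2). The result of \cite{T2}
is the special case of a generating function of one variable whose
derivative has a single zero (section 3.3). Finally we show that in the
plane local formulas cannot reach a second excited state, nor two states of
a scalar potential (section 3.4).

\section{Supersymmetric quantum mechanics in the plane}

We put $z=x+iy$, $\partial=\partial_x-i\partial_y$ and
$\bar\partial=\partial_x+i\partial_y$, so that $\partial\bar\partial=\Delta$
and $\bar\partial z=0$. Smooth means $C^\infty$. A smooth vector potential
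$\mathbf A$ defines the complex superpotential $W=A_y-iA_x$ and the operators
\begin{equation}\label{Q}
Q=\bar\partial+W,\qquad Q^\dagger=-\partial+\bar W .
\end{equation}
The two spin components of the Pauli Hamiltonian are the SUSY partners
$H_-=\frac12Q^\dagger Q$ and $H_+=\frac12QQ^\dagger$, that is
\begin{equation}\label{H}
H_\pm=\tfrac12(-i\nabla-\mathbf A)^2\pm\tfrac12B,\qquad
B=\partial_xA_y-\partial_yA_x=\operatorname{Re}\partial W .
\end{equation}
A gauge transformation multiplies the wave functions by $e^{i\theta}$ and
replaces $W$ by $W-i\bar\partial\theta$. If $W=W(x)$ is real, then on
functions of $x$ the operators (\ref{H}) are Witten's Hamiltonians
$\frac12(-d^2/dx^2+W^2\pm W')$.

We use the following standard facts \cite{Tha}. The domain of $Q$ consists
of all $w\in L^2$ with $Qw\in L^2$, smooth functions of compact support form
a core for $Q$, and the same holds for $Q^\dagger$. Away from zero the
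spectra of $H_+$ and $H_-$ coincide, including the multiplicities of
eigenvalues.

The zero energy states of $H_-$ obey $Q\psi_0=0$. They are the square
integrable functions of the form \cite{AC}
\begin{equation}\label{zero}
\psi_0=h(z)e^{-\chi},\qquad \bar\partial\chi=W,
\end{equation}
with $h$ entire. The function $\chi$ is given by the quadrature
\begin{equation}\label{cauchy}
\chi(z)=\frac1{2\pi}\int\frac{W(z')}{z-z'}\,dx'dy' .
\end{equation}
If the integral diverges, the kernel is corrected at large $|z'|$ by
polynomials in $z$; a smooth $\chi$ always exists \cite{Hor}.

For $\epsilon>0$ we write $k=\sqrt{2\epsilon}$. The equation
$H_-u=\epsilon u$ is equivalent to the system
\begin{equation}\label{sys}
Qu=kv,\qquad Q^\dagger v=ku ,
\end{equation}
and then $H_+v=\epsilon v$. A nonzero solution describes an eigenstate if
and only if $u,v\in L^2$. System (\ref{sys}) is also the massless Dirac
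equation at energy $k$.

\section{QES fields with two known energy levels}

Let us read (\ref{sys}) as equations for the superpotential. After complex
conjugation of the second one they become
\begin{equation}\label{lin}
Wu=kv-\bar\partial u,\qquad W\bar v=k\bar u+\bar\partial\bar v .
\end{equation}
Elimination of $W$ gives
\begin{equation}\label{comp}
\bar\partial(u\bar v)=k\left(|v|^2-|u|^2\right).
\end{equation}
Conversely, if $u$ and $v$ obey (\ref{comp}) and have no common zero, then
(\ref{lin}) has exactly one solution, the smooth function
\begin{equation}\label{W}
W=\frac{2k\bar uv-\bar u\,\bar\partial u+v\,\bar\partial\bar v}{|u|^2+|v|^2}.
\end{equation}
Equation (\ref{comp}) replaces the Riccati equation of \cite{T2}. It is the
Euclidean counterpart of the reality conditions found in \cite{OS}.

The method rests on the observation that (\ref{comp}) can be solved without
integration. Write $u\bar v=a_1-ia_2$ with $a_1,a_2$ real. The imaginary part
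of (\ref{comp}) is $\partial_ya_1=\partial_xa_2$, so $(a_1,a_2)$ is a
gradient. Hence (\ref{comp}) holds if and only if there is a real function
$s(x,y)$, unique up to an additive constant, such that
\begin{equation}\label{s}
ku\bar v=-\partial s,\qquad k^2\left(|u|^2-|v|^2\right)=\Delta s .
\end{equation}
Up to a constant factor $s$ is the stream function of the Dirac current. We
take it as the generating function, because for a given $s$ equations
(\ref{s}) are algebraic.

\subsection{Solution with respect to $u$ and $v$}

From (\ref{s}) we find
\begin{equation}\label{mod}
|u|^2=\frac{D+\Delta s}{2k^2},\qquad |v|^2=\frac{D-\Delta s}{2k^2},\qquad
D=\sqrt{(\Delta s)^2+4k^2|\nabla s|^2}.
\end{equation}
We call a smooth real function $s$ \emph{admissible} if $D>0$ everywhere.
This only forbids a common zero of the three functions $s_x$, $s_y$,
$\Delta s$, and it does not involve $\epsilon$.

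Let $s$ be admissible. At each point (\ref{s}) fixes the pair
$(u,v)\neq(0,0)$ up to a common phase. Where $D>\Delta s$ a smooth choice is
\begin{equation}\label{gauge}
v=|v|,\qquad u=-\frac{\partial s}{k|v|},\qquad
W=\bar\partial\ln|v|-\frac{\bar\partial s}{|v|^2},
\end{equation}
the last formula being the second equation (\ref{lin}). Where
$D>-\Delta s$ a smooth choice is $u=|u|$, $v=-\bar\partial s/(k|u|)$. These
two open sets cover the plane, so the solutions of (\ref{s}) form a smooth
circle bundle over it. Such a bundle is trivial. Therefore a smooth pair
$(u,v)$ exists on the whole plane, and any two such pairs differ by a gauge
transformation. Then (\ref{W}) gives a smooth superpotential for which
(\ref{sys}) holds.

To find the field, separate the real and imaginary parts of
$\bar u\nabla u$ and $\bar v\nabla v$ in (\ref{W}) and use (\ref{s}):
\begin{equation}\label{W2}
W=-\frac{\bar\partial(\Delta s+4k^2s)}{2D}+b_y-ib_x,\qquad
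\mathbf b=\frac{\operatorname{Im}(\bar u\nabla u+\bar v\nabla v)}{|u|^2+|v|^2}.
\end{equation}
Introduce the unit vector
\begin{equation}\label{n}
\mathbf n=(2ks_x,\,2ks_y,\,\Delta s)/D
\end{equation}
with polar angle $\vartheta$ and azimuth $\Phi$. Where $\nabla s\ne0$, in the
gauge $u>0$ we have $v/u=-\tan(\vartheta/2)e^{i\Phi}$. Thus
$\mathbf b=\frac12(1-\cos\vartheta)\nabla\Phi$, and the curl of $\mathbf b$
is $\frac12\mathbf n\cdot(\partial_x\mathbf n\times\partial_y\mathbf n)$.
For an admissible $s$ the set $\nabla s\neq0$ is dense. So everywhere
\begin{equation}\label{B}
B=-\operatorname{div}\frac{\nabla(\Delta s+8\epsilon s)}
{2\sqrt{(\Delta s)^2+8\epsilon|\nabla s|^2}}
+\frac12\,\mathbf n\cdot(\partial_x\mathbf n\times\partial_y\mathbf n).
\end{equation}
Since $|u|^2+|v|^2=D/k^2$, the state is normalizable if and only if
\begin{equation}\label{norm}
\int\left(|\nabla s|+|\Delta s|\right)dx\,dy<\infty .
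\end{equation}

It remains to see that nothing has been lost. Take any smooth $W$ and any
nonzero solution of (\ref{sys}). It defines $s$ by (\ref{s}), and the
calculation above applies wherever $u$ and $v$ do not both vanish. Let $z_0$
be a common zero. By the unique continuation theorem \cite{Aro}, a nonzero
solution of $H_-u=\epsilon u$ cannot vanish to infinite order. Let
$(u_m,v_m)$ be the lowest nonzero homogeneous term of the Taylor series of
$(u,v)$ at $z_0$. By (\ref{sys}), $\bar\partial u_m=\partial v_m=0$, so
$u_m=c_1(z-z_0)^m$ and $v_m=c_2(\bar z-\bar z_0)^m$. Hence the common zero is
isolated. We have proved the main result.

\medskip
\emph{For every $\epsilon>0$ and every admissible $s(x,y)$ obeying
(\ref{norm}), the field (\ref{B}) is smooth and $H_-$ has the eigenstate $u$
of energy $\epsilon$ given by (\ref{s}), (\ref{mod}). Conversely, every
eigenstate of positive energy in every smooth field is given by these
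formulas, with $s$ unique up to a constant, outside the set where $D=0$.
This set is discrete, so that $s$ determines the field everywhere.}
\medskip

The zero energy states in the field (\ref{B}) are given by (\ref{zero}).
The uniform field $B=\epsilon$ is generated by $s=\exp(-\epsilon|z|^2/2)$.

We end this subsection with an example in which everything is elementary.
Let $\mathbf e_1,\dots,\mathbf e_N$ be distinct unit vectors whose convex
hull contains the origin in its interior, and put
\begin{equation}
\tau=\sum_{j=1}^Nc_j\exp(\mathbf e_j\cdot\mathbf r),\quad c_j>0,\qquad
s=\frac{2\gamma-1}{2\gamma-2}\,\tau^{2-2\gamma},\qquad
\epsilon=\gamma-\frac12,
\end{equation}
where $\gamma>1$. Since $\Delta\tau=\tau$, equations (\ref{s}) are solved by
$v=\tau^{1-\gamma}$ and $u=k\tau^{-\gamma}\partial\tau$. Then (\ref{gauge})
gives
\begin{equation}\label{star}
W=\gamma\,\bar\partial\ln\tau,\qquad
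B=\gamma\left(1-|\nabla\tau|^2/\tau^2\right).
\end{equation}
The function $\tau$ grows exponentially in all directions. So the ground
states $z^n\tau^{-\gamma}$, $n=0,1,\dots$, and the excited state
$\tau^{-\gamma}\partial\tau$ all decay exponentially.

The field (\ref{star}) is positive, bounded and concentrated along $N$
half-lines. In a sector around $\mathbf e_1$ the superpotential and its
derivatives tend exponentially fast to those of a constant, which is a pure
gauge. Plane waves cut off to large discs in this sector show that the
spectrum of $H_-$ is $[0,\infty)$. The level $\gamma-1/2$ is therefore a bound
state in the continuum, localized at a junction of $N$ magnetic barriers.
The ground level for fields built from sums of exponentials was studied in
\cite{GMN}.

\subsection{The first excited level}

The last example shows that there may be spectrum between $0$ and
$\epsilon$. To exclude it, let us take
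\begin{equation}\label{phi}
s=|P(z)|^2e^{-\varphi(x,y)},\qquad \Delta\varphi\ge2\epsilon ,
\end{equation}
where $\varphi$ is smooth and real and $P$ is an entire function whose zeros,
if any, are simple. Denote the set of these zeros by $Z$. On $Z$ we have
$\Delta s=4|P'|^2e^{-\varphi}>0$. At any other critical point of $s$ we have
$\Delta s=-s\Delta\varphi<0$. So $s$ is admissible. Outside $Z$ equations
(\ref{s}) give
\begin{equation}\label{fact}
k^2\left(|v|^2-s\right)\left(|u|^2+s\right)
=|\nabla s|^2-s\Delta s-k^2s^2=s^2(\Delta\varphi-k^2).
\end{equation}
Hence $|v|^2\ge s>0$ there, and $|v|^2>s$ wherever $\Delta\varphi>k^2$.

Let $w$ be smooth with compact support outside $Z$, and write $w=fv$. Then
$Q^\dagger w=kfu-v\,\partial f$, and by (\ref{s})
\[
|Q^\dagger w|^2-k^2|w|^2=|v|^2|\partial f|^2+|f|^2\Delta s
+2\operatorname{Re}\left(f\,\bar\partial\bar f\,\partial s\right).
\]
We integrate the last two terms by parts and use
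\[
\Delta|f|^2-2\operatorname{Re}\partial(f\,\bar\partial\bar f)
=|\bar\partial f|^2-|\partial f|^2 .
\]
The result is
\begin{equation}\label{id}
\|Q^\dagger w\|^2-k^2\|w\|^2=
\int\left[\left(|v|^2-s\right)|\partial f|^2+s\,|\bar\partial f|^2\right]dx\,dy .
\end{equation}
Related weighted identities are used in complex analysis \cite{OT,Hed}.
The right-hand side of (\ref{id}) is nonnegative. The functions $w$
considered here still form a core for $Q^\dagger$, because a logarithmic
cutoff removes a point of the plane at an arbitrarily small cost in the norm
of the gradient. Therefore
\begin{equation}\label{gap}
H_+\ge\epsilon ,
\end{equation}
and $H_-$ has no spectrum in the interval $(0,\epsilon)$.

Now let $w$ be any eigenfunction of $H_+$ with energy $\epsilon$. Choose
$w_j=f_jv$ in the above core such that $w_j\to w$ and
$Q^\dagger w_j\to Q^\dagger w$ in $L^2$. The left-hand side of (\ref{id})
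tends to zero, and $f_j\to f=w/v$ in $L^2$ on compact sets disjoint from $Z$.
It follows that $\bar\partial f=0$ outside $Z$, and that $\partial f=0$ where
in addition $\Delta\varphi>k^2$. Unless $\Delta\varphi\equiv k^2$, the function
$f$ is thus holomorphic on a connected set and locally constant on a
nonempty open part of it. So $w$ is a multiple of $v$. If
$\Delta\varphi\equiv k^2$, then $|v|^2=s$, and (\ref{gauge}) gives
$B=\frac12\Delta\varphi=\epsilon$.

Finally we check that SUSY is unbroken, using the exponential weights of
Combes and Thomas \cite{CT}. By (\ref{gap}) the operator
$T=Q^\dagger(QQ^\dagger)^{-1}$ satisfies $QT=1$ and $\|T\|\le1/k$. Put
$\omega=\frac k2\sqrt{1+|z|^2}$. Since $|\bar\partial\omega|\le k/2$, the
operator $(Q-\bar\partial\omega)T=1-(\bar\partial\omega)T$ is invertible.
Also $Q-\bar\partial\omega=e^\omega Qe^{-\omega}$. So for every smooth $q$ of
compact support the equation $Qw=q$ has a solution with $e^\omega w\in L^2$,
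which is smooth by ellipticity.

Choose $q$ with $\int e^\chi q\,dx\,dy\ne0$. As
$e^\chi q=\bar\partial(e^\chi w)$, the support of $w$ is not compact. Hence
$w(z_0)\neq0$ at some $z_0$ outside the support of $q$. Solve
$Q\tilde w=q/(z-z_0)$ in the same way and put $\psi_0=w-(z-z_0)\tilde w$.
Then $Q\psi_0=0$, $\psi_0(z_0)\ne0$, and $z^n\psi_0\in L^2$ for all $n\geq0$.
We arrive at the following statement.

\medskip
\emph{Let $s$ have the form (\ref{phi}) and obey (\ref{norm}). In the field
(\ref{B}) the spectrum of $H_-$ in $[0,\epsilon]$ consists of the two
eigenvalues $0$ and $\epsilon$. The ground level is infinitely degenerate.
The first excited level $\epsilon$ is nondegenerate, except when
$\Delta\varphi\equiv2\epsilon$, in which case the field is uniform.}
\medskip

As an example take $P=1$ and
\begin{equation}
\varphi=\tfrac12(ax^2+by^2),\qquad a,b>0,\qquad 0<2\epsilon<a+b .
\end{equation}
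With $R=a^2x^2+b^2y^2$ we have $|v|^2=\rho e^{-\varphi}$, where
\begin{equation}
\rho(R)=\frac{a+b-R+\sqrt{(a+b-R)^2+8\epsilon R}}{4\epsilon}.
\end{equation}
Put $\nu(R)=1-1/\rho$; at large $R$ it equals
$(a+b-2\epsilon)/R+O(R^{-2})$. Formula (\ref{gauge}) gives
$W=\frac12\bar\partial(\varphi+\ln\rho)-\nu\,\bar\partial\varphi$. The field
and the first excited state are
\begin{gather}
B=\frac{a+b}2+\frac12\Delta\ln\rho-\operatorname{div}(\nu\nabla\varphi),
\label{dot}\\
u=C\,(ax-iby)\,\rho^{-1/2}e^{-(ax^2+by^2)/4}.
\end{gather}
The field is algebraic. At large distances
\[
B=\frac{a+b}2+(a+b-2\epsilon)(a-b)\frac{a^2x^2-b^2y^2}{R^2}+O(R^{-2}),
\]
so for $a\neq b$ it has no continuous symmetry.

In this example the quadrature for the ground states is one-dimensional.
They are $h(z)\rho^{-1/2}e^{\Lambda-\varphi/2}$ with
\begin{equation}\label{Lam}
\Lambda=\frac1{2(a+b)}\int_0^R\nu(R')
\left[1+\left(1+\frac{(a^2-b^2)R'}{a^2b^2z^2}\right)^{-1/2}\right]dR' ,
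\end{equation}
where the principal root is taken. To verify this put $\zeta=a^2x+ib^2y$.
Then
\[
\bar\partial R=2\zeta,\qquad \zeta^2=a^2b^2z^2+(a^2-b^2)R,\qquad
\zeta+abz=(a+b)\,\bar\partial\varphi .
\]
The radicand in (\ref{Lam}) runs along the segment from $1$ to
$(\zeta/abz)^2$. Since $\operatorname{Re}(\zeta/z)>0$ and $\zeta/z$ depends
only on the direction of $z$, this segment stays at a positive distance from
$(-\infty,0]$. Differentiation of the upper limit gives
$\bar\partial\Lambda=\nu\,\bar\partial\varphi$ for $z\ne0$, as required, and
$|\Lambda|\le\mathrm{const}\cdot\ln(1+R)$. Thus the singularity at $z=0$ is
removable, and every polynomial $h$ gives a square integrable ground state.

\subsection{Reduction to the line}

Let $s$ depend on $x$ only, and put $g=-s'(x)$. Admissibility now means that
the zeros of $g$ are simple. Equations (\ref{s}) have the real solution
\begin{equation}\label{root}
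v+iu=k^{-1}\sqrt{g'+2ikg},
\end{equation}
where the root is continued along the line. In (\ref{W2}) we have
$\mathbf b=0$, and so
\begin{equation}\label{W1d}
W(x)=\frac{g''+8\epsilon g}{2\sqrt{g'^2+8\epsilon g^2}} .
\end{equation}
A formula of the same shape is known for driven two-level systems \cite{BD}.
The functions $u$ and $v$ are square integrable on the line if and only if
$g$ and $g'$ are integrable. Conversely, a nonzero real solution of
(\ref{sys}) on the line never has $u=v=0$. So every smooth real
superpotential with an excited state has the form (\ref{W1d}), with $g=kuv$.

At a zero of $g$ we have $g'=k^2(v^2-u^2)$. The zeros with $g'>0$ are
therefore the nodes of $u$, and those with $g'<0$ are the nodes of $v$.
Suppose that $g$ has $2n-1$ zeros and is positive to the right of them. Then
$u$ has $n$ nodes and $v$ has $n-1$. By the oscillation theorem \cite{GST},
the number of nodes of an eigenfunction equals the number of states below it.
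So $H_-$ has $n$ states below $\epsilon$ and $H_+$ has $n-1$. Their nonzero
levels coincide, and hence $H_-$ has a normalizable state of zero energy.

\medskip
\emph{Let $g$ be smooth, let $g$ and $g'$ be integrable, and let $g$ have
$2n-1$ zeros, all simple, and be positive for large $x$. Then for every
$\epsilon>0$ the potential $V_-=\frac12(W^2-W')$ built from (\ref{W1d}) is
smooth, its ground state is $\exp(-\int W dx)$, and its $n$-th excited state
is $\operatorname{Im}\sqrt{g'+2ikg}$, with energy $\epsilon$.}
\medskip

For $n=1$ the function $v$ has no nodes. With $W_1=-v'/v$, the second
equation (\ref{sys}) reads $ku=(W+W_1)v$. The generating function
$W_+=W+W_1$ of \cite{T2} is thus
\begin{equation}
W_+=ku/v,\qquad g=W_+\exp\left(-2\int W_1dx\right),
\end{equation}
and we recover the potentials of that paper. For $n>1$ the function $W_+$ has
several zeros and poles, at which its behaviour has to be adjusted to keep
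the potential regular \cite{T3}. No such conditions are imposed on $g$, and
the excited state needs no quadrature.

For example, $g=xe^{-x^2}$ and $\epsilon=1$ give the oscillator $W=x$. If
$p(x)$ is any monic polynomial of degree $2n-1$ with distinct real roots,
then $g=p(x)e^{-x^2}$ gives, for every $\epsilon$, a regular algebraic
potential whose $n$-th excited level is $\epsilon$.

\subsection{Limits of the method}

On the line a generating function can give three states \cite{KT}. We now
show that this does not carry over to the plane. The proof counts orders of
derivatives, in the manner of Hilbert \cite{Hil}.

Let $f_1,\dots,f_m$ be arbitrary real functions of all $d\ge2$ coordinates.
We call an expression \emph{local} if it is a smooth function of the point
and of finitely many derivatives $f_{j,I}$ at that point, including those of
order zero, the arguments ranging over an open box. For instance, the gauge
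invariant ratio $v/u=-2k\,\bar\partial s/(D+\Delta s)$ of section 3.1 is local
in $s$. It plays the part of $k/W_+$. The values $f_{j,I}$ at a point can be
chosen independently, so an identity valid for all $f_j$ is an identity in
these variables.

For a local expression $G$ containing derivatives of order at most $n$, and
for a fixed $j$, define the polynomial
\[
\sigma_G(\xi)=\sum_{|I|=n}\xi^I\,\frac{\partial G}{\partial f_{j,I}},
\qquad \xi\in\mathbb R^d .
\]
By a \emph{shift of order $l$} we mean the replacement
$f_{j,I}\to f_{j,I}+t\xi^I$ for all $|I|=l$, with $t$ small. A shift of order
$n+1$ preserves $G$ and $\sigma_G$ and adds $t\xi\sigma_G(\xi)$ to $\nabla G$.
A shift of order $n+2$ preserves $\nabla G$ as well and adds
$t|\xi|^2\sigma_G(\xi)$ to $\Delta G$.

We need the known fact \cite{Olv} that for $d\ge2$ a function with a local
gradient is itself local up to an additive constant. Here is a proof. Let
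$L_i[f]$ be the linearization in $f$ of the $i$-th component of the gradient
$\Omega[f]$. Then $\partial_iL_l=\partial_lL_i$ as operators. The leading
symbols obey $\xi_i\lambda_l=\xi_l\lambda_i$, which for $d\ge2$ forces
$\lambda_i=\xi_i\lambda$ with a polynomial $\lambda$. Subtracting the
corresponding terms and repeating, we obtain $L_i=\partial_iM$ for a
differential operator $M[f]$ with local coefficients. Near a fixed $f^0$ this
gives
\[
\Omega[f]=\Omega[f^0]+\nabla\int_0^1M[f^0+t(f-f^0)](f-f^0)\,dt ,
\]
and the integral is a local expression. All the arguments below take place in
such a neighbourhood.

Suppose now that $d=2$ and that, for all $f_j$, two linearly independent
solutions of (\ref{sys}) with the same $W$ and fixed $k_1,k_2>0$ have nonzero
local ratios $Y_1=v_1/u_1$ and $Y_2=v_2/u_2$. Put $\alpha=\ln(u_2/u_1)$,
$\beta=\ln(v_2/v_1)$ and $\mu=Y_2/Y_1=e^{\beta-\alpha}$. From (\ref{sys}),
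\begin{equation}\label{ab}
\bar\partial\alpha=Y_1(k_2\mu-k_1),\qquad
\partial\beta=(k_1-k_2/\mu)/Y_1 .
\end{equation}
Since $\partial\alpha=\partial\beta-\partial\mu/\mu$, the gradient of
$\alpha$ is local. After rescaling the second solution, $\alpha$ and $\beta$
are local. They satisfy
\begin{equation}\label{prod}
\bar\partial\alpha\;\partial\beta=(k_2\mu-k_1)(k_1-k_2/\mu).
\end{equation}

Assume that $\alpha$ or $\beta$ depends on the $f_j$, and let $n$ be the
highest order that occurs. Say $\sigma_\alpha(\xi)\ne0$ for some $\xi\neq0$ on
an open set of arguments. A shift of order $n+1$ preserves the right-hand side
of (\ref{prod}). Both factors on the left become affine functions of $t$, and
the first is not constant. So $\partial\beta=0$ on this open set. By
(\ref{ab}), $\mu=k_2/k_1$ there, and hence $\partial\alpha=\partial\beta=0$.
This contradicts $\sigma_\alpha\neq0$. If $\sigma_\beta\ne0$ we get in the same
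way $\bar\partial\alpha=0$, $\mu=k_1/k_2$ and $\bar\partial\beta=0$, again a
contradiction.

Thus $\alpha$, $\beta$ and $\mu$ do not depend on the $f_j$. By (\ref{ab}) the
same is true of $Y_1$, except at points where $k_1=k_2$ and $\mu=1$. Such
points cannot fill an open set. Indeed, $\alpha=\beta$ would be constant on
it, and the two solutions would be proportional by unique continuation. So
$Y_1$ does not depend on the $f_j$ at all. Neither does the field, because
(\ref{sys}) gives
\[
2B=\Delta\ln Y_1+k_1\partial Y_1+k_1\bar\partial(1/Y_1).
\]

Consider next a scalar Hamiltonian $-\frac12\Delta+V$ in $d\ge2$ dimensions.
Let $\psi_0$ and $\psi_1$ be real nonvanishing solutions with fixed energies
$0$ and $\epsilon\ne0$ and with local logarithmic gradients. Then
$F=-\ln|\psi_0|$ and $\phi=\psi_1/\psi_0$ may be taken local, and
\begin{equation}\label{scal}
2\nabla F\cdot\nabla\phi=\Delta\phi+2\epsilon\phi .
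\end{equation}
By (\ref{scal}), $\nabla\phi$ cannot vanish on an open set of arguments, so it
is enough to work on a small open set where $\nabla\phi\ne0$. Let $n$ be the
order of $F$ and $l$ the order of $\phi$ on this set.

If $F$ depends on the $f_j$, and either $\phi$ does not or $n>l+1$, then a
shift of order $n+1$ gives $(\xi\cdot\nabla\phi)\sigma_F(\xi)=0$ for all
$\xi$. This is impossible. If $\phi$ depends on the $f_j$ and $F$ has order at
most $l+1$, a shift of order $l+2$ gives
\[
|\xi|^2\sigma_\phi(\xi)=2(\xi\cdot\nabla\phi)\,\sigma_F(\xi),
\]
with $\sigma_F$ taken in order $l+1$. So the nonzero polynomial $\sigma_\phi$
vanishes on the hyperplane orthogonal to $\nabla\phi$. Choose $\xi$ not
parallel to $\nabla\phi$ with $\sigma_\phi(\xi)\ne0$. A shift of order $l+1$
along this $\xi$ preserves $\sigma_\phi$ and rotates the hyperplane. Then
$\sigma_\phi$ vanishes on infinitely many hyperplanes, which is also
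impossible. Hence $F$, and with it $V=\frac12(|\nabla F|^2-\Delta F)$, does
not depend on the $f_j$.

\medskip
\emph{If local formulas give the ratios $v/u$ for two independent excited
states in a planar magnetic field, or the logarithmic gradients of two states
of different energies in a scalar potential with $d\ge2$, then the field or
the potential does not depend on the arbitrary functions.}
\medskip

Among local formulas with arbitrary functions of two variables, the one
excited state of section 3.1 is therefore the most that can be obtained. The
statement does not cover formulas that contain further integrals of the
arbitrary functions, or that give the coordinates in parametric form.

\end{document}
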